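# The ABCT variety $V(k,n)$ is a positive geometry for every $k$, but it is not always normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Lam's conjecture that the ABCT variety $V(k,n)$ is a positive geometry, for all $k$ and $n$. Its canonical form is the pushforward of that of $\mathrm{Gr}(2,n)$. Its faces are indexed by Grassmannian forests and are regular in codimension one. In contrast with the case $k=3$, the variety is neither normal nor Cohen–Macaulay for $6\le k\le n-6$. The obstruction comes from the exceptional Jordan algebra.

## 1. Introduction

Let $2\le k\le n-2$. The Veronese map $\theta:\mathrm{Gr}(2,n)\dashrightarrow \mathrm{Gr}(k,n)$ is given in Plücker coordinates by $p_I=\prod_{i<j\in I}p_{ij}$. The *ABCT variety* $V(k,n)$ is the Zariski closure of its image, and $V(k,n)_{\ge0}$ is the analytic closure of $\theta(\mathrm{Gr}(2,n)_{>0})$. Lam conjectured that this pair is a positive geometry [L2, Conjecture 4.10].

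**Previous results.** For $k=2$ and $k=n-2$ the variety is a Grassmannian. Agostini, Ramesh and Shen [ARS] found the equations of $V(3,n)$ and proved that it is Cohen–Macaulay. Shen and Ventura [SV] proved the conjecture for $k=3$ and, by duality, for $k=n-3$. For $k=3$ they also determined the faces and showed that these are rational, normal and Cohen–Macaulay. They left the range $4\le k\le n-4$ open, and I know of no later result in that range.

**Definition** [L1, §2]. Let $X$ be an irreducible projective variety of dimension $m$, defined over $\mathbb R$. Let $X_{\ge0}\subset X(\mathbb R)$ be a semialgebraic set that is the closure of its interior $X_{>0}$, an oriented $m$-manifold. Let $C_i$ be the components of the Zariski closure of $X_{\ge0}\setminus X_{>0}$, and suppose $X$ is generically smooth along each. Let $C_{i,\ge0}$ be the closure of the interior of $C_i\cap X_{\ge0}$ in $C_i(\mathbb R)$.

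A point is a *positive geometry*, with canonical form $\pm1$. For $m>0$, the pair $(X,X_{\ge0})$ is a positive geometry if:

- each $(C_i,C_{i,\ge0})$ is a positive geometry of dimension $m-1$;
- there is a unique nonzero rational $m$-form, the *canonical form*, whose only poles are simple poles along the $C_i$ and whose residues are the canonical forms of the $C_i$.

The pairs met in this recursion are the *faces*. Our sign convention is that if $X_{\ge0}=\{y\ge0\}$ locally and is oriented by $dy\wedge\eta$, then its boundary is oriented by $\eta$, and $\operatorname{Res}(\frac{dy}{y}\wedge\eta)=\eta|_{y=0}$.

**New results.** Clean planar Grassmannian forests $F$ and their generic vertices are defined in §3. Each such $F$ gives a positroid $\mathcal B_F$. Its positroid variety is $\Pi_F=\{p\in\mathrm{Gr}(k,n): p_I=0\text{ for }I\notin\mathcal B_F\}$ [KLS].

**Theorem A.** *Let $2\le k\le n-2$.*

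1. *$(V(k,n),V(k,n)_{\ge0})$ is a positive geometry with canonical form $\theta_*\Omega_{\mathrm{Gr}(2,n)}$. Moreover $V(k,n)_{\ge0}=V(k,n)\cap \mathrm{Gr}(k,n)_{\ge0}$.*
2. *Its faces are exactly the pairs $(V_F,\,V_F\cap\mathrm{Gr}(k,n)_{\ge0})$, where $F$ is a clean planar Grassmannian forest of type $(k,n)$ and $V_F=(V(k,n)\cap\Pi_F)_{\rm red}$.*
3. *The face poset is the poset of the positroids $\mathcal B_F$ under inclusion. It is graded by dimension.*
4. *Each $V_F$ is irreducible, rational and regular in codimension one. If $F$ has $c$ components, then*
$$\dim V_F=n-c+\sum_{v\text{ generic}}(\deg v-3).$$

**Theorem B.** *If $6\le k\le n-6$, then $V(k,n)$ is neither normal nor Cohen–Macaulay.*

Theorem A extends every assertion of [SV, Theorem 1.1] to all $k$, except normality and the Cohen–Macaulay property. Theorem B shows that those two do not extend. In Lam's terminology, $V(k,n)$ is always a positive geometry but not always a *normal* positive geometry. I do not determine whether it is normal when $\min(k,n-k)\in\{4,5\}$.

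**Sources of ideas.** The proof of Theorem A uses a family of broken toric varieties over $\overline M_{0,n}$, in the spirit of Kapranov [K]. Grassmannian graphs are due to Postnikov [P]. Moerman and Williams [MW], building on work of Ferro, Łukowski and Moerman, conjecture that Grassmannian forests label the boundary strata of the momentum amplituhedron. The dimension in Theorem A(4) is their "mom-dimension". Theorem B rests on Glennie's identity [G].

## 2. Vandermonde vectors

A *monomial* in a variable subset $J$ is a function $c\,t^J=c\prod_{e\in J}t_e$ with $c,t_e\ne0$. The support of a vector $p$ is $\operatorname{supp}p=\{J:p_J\ne0\}$.

Let $E$ be an ordered set of size $d$, and let $0\le h\le d$. For pairwise independent vectors $\lambda_e\in\mathbb C^2$, put
$$\langle ee'\rangle=\det(\lambda_e,\lambda_{e'}),\qquad \Delta_J=\prod_{e<e'\in J}\langle ee'\rangle .$$
Let $V^\circ(h,E)$ be the set of points $[t^J\Delta_J]_{|J|=h}$. These are the Plücker vectors of Vandermonde matrices with rescaled columns. Let $V(h,E)$ be the Zariski closure. Let $V^+(h,E)$ be the subset obtained from $t_e>0$ and $\langle ee'\rangle>0$ for all $e<e'$.

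Thus $V(k,[n])=V(k,n)$ and $V^+(k,[n])=\theta(\mathrm{Gr}(2,n)_{>0})$. All these sets depend only on the cyclic order of $E$, because moving the first vector to the end and negating it changes no $\Delta_J$.

Comparing factors gives, for fixed $K$ disjoint from $J$,
$$\Delta_{J\cup K}=(\text{monomial in }J)\,\Delta_J,\qquad \Delta_J=(\text{monomial in }J)\,\Delta_{E\setminus J}.\tag{1}$$
The monomials are positive for positive configurations. We record three consequences.

- Unless $2\le h\le d-2$, the function $\Delta_J$ is itself a monomial.
- *Minors.* Let $p\in V(h,E)$ and let $E',K\subset E$ be disjoint. If $(p_{J\cup K})_{J\subset E'}$ is nonzero, it lies in $V(h-|K|,E')$.
- *Loops and coloops.* One may adjoin to $E$ a new element lying in none, or in all, of the sets of $\operatorname{supp}p$. The result again lies in the corresponding variety $V$: let the new $t_e$ tend to $0$ or $\infty$.

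We need one degeneration. Write $E=S\sqcup S'$ and fix $r\in\mathbb Z$. Take $\lambda_e=(1,\varepsilon y_e)$ for $e\in S$, and $\lambda_e=(1,y_e)$ with $y_e\ne0$ for $e\in S'$. Put $\ell=|J\cap S|$, and let $\mu$ be the monomial $\varepsilon^{\binom{r+1}2-r\ell}\prod_{e\in J\cap S'}y_e^{-r}$. Then
$$\mu\,\Delta_J=\pm\,\varepsilon^{\binom{\ell-r}{2}}\Big(\Delta_{J\cap S}(y)\,\Delta_{J\cap S'}(y)\prod_{e\in J\cap S'}y_e^{\ell-r}+O(\varepsilon)\Big).\tag{2}$$
Here $\Delta(y)$ refers to the vectors $(1,y_e)$, and $\binom a2=a(a-1)/2$ for every integer $a$. The sign depends only on $J$, and it is $+$ if $S$ is an initial segment. At $\varepsilon=0$, formula (2) vanishes unless $\ell\in\{r,r+1\}$. In those cases it equals
$$\pm\Delta_{(J\cap S)\cup *}\,\Delta_{J\cap S'}\quad(\ell=r),\qquad \pm\Delta_{J\cap S}\,\Delta_{*\cup(J\cap S')}\quad(\ell=r+1).\tag{3}$$
The new element $*$ is last in $S\cup*$, with vector $(0,1)$, and first in $*\cup S'$, with vector $(1,0)$.

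## 3. Forests

A *Grassmannian forest* $F$ has $n$ boundary vertices of degree one, labelled by $[n]$. Each is adjacent to an internal vertex, and every component contains a boundary vertex. Each internal vertex $v$ has an ordered set $E_v$ of $d_v$ edges and a *helicity* $h_v$. The vertex is *generic* if $2\le h_v\le d_v-2$. The forest is *planar* if it is drawn in a disc compatibly with the cyclic orders of $[n]$ and of all $E_v$.

An orientation is *perfect* if exactly $h_v$ edges point to each internal vertex $v$. We require that one exists. Given one, let $I\subset[n]$ be the set of boundary sources and $I_v\subset E_v$ the set of edges pointing to $v$. Let $\mathcal B_F$ be the collection of all such $I$.

Let $B(v,e)$ be the set of boundary vertices reached from $v$ through $e$. Counting the edges of that branch by their heads gives an integer $c(v,e)$ with
$$[e\in I_v]=|I\cap B(v,e)|-c(v,e).\tag{4}$$
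So $I$ determines the orientation, and a monomial in $I_v$ is a monomial in $I$. In the same way $|I\cap C|$ is constant for the boundary set $C$ of each component. If $|I|=k$, we say that $F$ has *type* $(k,n)$.

Let $U_F$ be the set of points with coordinates
$$p_I=\prod_v p^v_{I_v}\ \ (I\in\mathcal B_F),\qquad p_I=0\ \ (I\notin\mathcal B_F),\tag{5}$$
where $p^v\in V^\circ(h_v,E_v)$. Define $U_F^+$ likewise, using $V^+(h_v,E_v)$. Let $V_F$ be the Zariski closure of $U_F$, and $V_F^{\ge0}$ the analytic closure of $U_F^+$. Proposition 9 will show that this agrees with the notation of Theorem A. The *star*, with one internal vertex, gives $V(k,n)$.

We use two operations on forests.

*Cleaning.* Delete every edge that has the same direction in all perfect orientations, lowering the helicity of its head. Discard components without boundary vertices. Attach each isolated boundary vertex to a new vertex of degree one and the appropriate helicity, called a *lollipop*. By (1), this changes none of $\mathcal B_F$, $U_F$, $U_F^+$. The result is *clean*, meaning that $1\le h_v\le d_v-1$ at every internal vertex other than a lollipop.

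In a clean forest, any choice of $I_v$ extends to a perfect orientation by working outwards from $v$. So does a consistent direction on any path between two boundary vertices.

*Splitting $v$ along $(S,r)$.* Replace $v$ by adjacent vertices $v',v''$ with edge sets $S\cup*$ and $*\cup S'$, and helicities $r+1$ and $h_v-r$. By (2) and (3), formula (5) for the split forest is, up to signs, the limit at $\varepsilon=0$ of formula (5) for $F$. There are no signs if $S$ is a cyclic interval.

Now let $F$ be clean. Let $T_F$ be the torus of monomials on $\mathcal B_F$ modulo constants. Put $M_F=\prod_{v\text{ generic}}M_{0,E_v}$, and let $M_F^+$ be the locus where the points at each $v$ are real and cyclically ordered. On each factor use the vectors
$$(1,0),\ (1,1),\ (1,x_3),\ \dots,\ (1,x_{d-1}),\ (0,1),$$
and put $s_I(x)=\prod_{v\text{ generic}}\Delta_{I_v}$.

**Lemma 1.** *The character lattice of $T_F$ is $\{\chi\in\mathbb Z^n:\sum_{i\in C}\chi_i=0\text{ for each component }C\}$. The map $(t,x)\mapsto[t^Is_I(x)]$ is an isomorphism $T_F\times M_F\to U_F$, and*
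$$U_F=\{p\in V_F:\operatorname{supp}p=\mathcal B_F\}.$$
*The set of nonnegative points of $U_F$ is $U_F^+=T_F(\mathbb R_{>0})\times M_F^+$.*

*Proof.* The lattice is spanned by the differences $e_I-e_{I'}$ of indicator vectors. Reversing a directed path from $i$ to $j$ gives the difference $e_i-e_j$. This proves the first claim.

The map is onto $U_F$, since nongeneric vertices contribute only monomials. Fix a generic vertex $v$. For each branch at $v$ and each direction of its first edge, fix one extension over that branch. Also fix an orientation of the other components. This gives a map $J\mapsto I(J)$ with $I(J)_v=J$, such that $p_{I(J)}$ is $\Delta_J$ times a monomial.

Take $a<b<c<e$ in $E_v$, and a set $K$ of $h_v-2$ other edges. By (1),
$$\frac{p_{I(Kab)}\,p_{I(Kce)}}{p_{I(Kac)}\,p_{I(Kbe)}}=\frac{\langle ab\rangle\langle ce\rangle}{\langle ac\rangle\langle be\rangle},\qquad \frac{p_{I(Kae)}\,p_{I(Kbc)}}{p_{I(Kac)}\,p_{I(Kbe)}}=\frac{\langle ae\rangle\langle bc\rangle}{\langle ac\rangle\langle be\rangle}.$$
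Cross-ratios generate the coordinate ring of $M_F$. So $x$, and then $t$, is given by Laurent polynomials in the $p_I$. Hence the map is a closed embedding into the coordinate torus with support $\mathcal B_F$.

If $p$ is nonnegative, the displayed cross-ratios are positive. This forces $x\in M_F^+$, and then $t>0$. ∎

We use the following standard facts about $\overline M_{0,E}$ (see [B] and [L2, §1]).

- It is smooth and projective, with a normal crossings boundary. The boundary components are $\delta_S=\delta_{S'}$ for $2\le|S|\le d-2$, and $\delta_S$ has open part $M_{0,S\cup*}\times M_{0,*\cup S'}$. Components with a common point are *compatible*, that is, they correspond to edges of a single tree. After four of the $y_e$ are normalized, the parameters $(\varepsilon,y)$ of (2) are coordinates at a general point of $\delta_S$.
- The closure of $M^+_{0,E}$ meets $\delta_S$ only if $S$ is a cyclic interval.
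- The Parke–Taylor form
$$\mathrm{PT}_E=\frac{dx_3\wedge\dots\wedge dx_{d-1}}{(x_3-1)(x_4-x_3)\cdots(x_{d-1}-x_{d-2})}$$
has poles exactly along the $\delta_S$ with $S$ a cyclic interval. They are simple, with residue $\pm\mathrm{PT}_{S\cup*}\wedge\mathrm{PT}_{*\cup S'}$.

Let $\omega_{T_F}$ be the wedge of the $d\log$'s of a basis of characters. Define, up to sign,
$$\Omega_F=\omega_{T_F}\wedge\bigwedge_{v\text{ generic}}\mathrm{PT}_{E_v}.$$
This is a real, regular, nowhere vanishing top form on $U_F$.

## 4. A toroidal model

In §§4–5, $F$ is clean and planar. Let $P_F=\operatorname{conv}\{e_I:I\in\mathcal B_F\}$. On its affine span define
$$\ell_{v,e}(\xi)=\sum_{i\in B(v,e)}\xi_i-c(v,e),\qquad \ell_{v,S}=\sum_{e\in S}\ell_{v,e}.$$
By (4), $\ell_{v,S}(e_I)=|I_v\cap S|$.

**Lemma 2.** *In its affine span, $P_F$ is defined by the inequalities $0\le\ell_{v,e}\le1$. Let $\ell_j=\ell_{v_j,S_j}$, where the sets $S_j$ at each vertex are compatible. Then each $\xi\in P_F$ is a convex combination of vertices $e_I$ that satisfy $\lfloor\ell_j(\xi)\rfloor\le\ell_j(e_I)\le\lceil\ell_j(\xi)\rceil$ for all $j$.*

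*Proof.* Let $\xi$ satisfy the inequalities. Up to an integer constant, each $\ell_{v,e}$ and each $\ell_j$ is the sum of the coordinates on one side of an edge in a fixed refinement of $F$. Root each component and always take the side away from the root. Together with the components, these sets form a laminar family, and the incidence matrix of a laminar family is totally unimodular.

So $\xi$ is a convex combination of integer points at which each of these functions takes the floor or the ceiling of its value at $\xi$. At such a point every $\ell_{v,e}$ is $0$ or $1$. The identities $\sum_e\ell_{v,e}=h_v$ and $\ell_{v,e}+\ell_{v',e}=1$ (for $e=vv'$) hold on the affine span. Hence the point comes from a perfect orientation. ∎

Put $\overline M_F=\prod_{v\text{ generic}}\overline M_{0,E_v}$. Let $X$ be the normalization of the closure of $U_F$ in $\overline M_F\times V_F$. The projection $\pi:X\to V_F$ is proper and is an isomorphism over $U_F$.

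We now list labels $D$ for the boundary divisors of $X$. Each has a function $\nu_D\ge0$ on $\mathcal B_F$ and a clean forest $F_D$ with $\mathcal B_{F_D}=\{\nu_D=0\}$. We write $\mathcal B_D$ for this set.

- **Horizontal.** There is one label for each facet of $P_F$. The facet is $\{\nu_D=0\}$, where $\nu_D$ is some $\ell_{v,e}$ or $1-\ell_{v,e}$. To obtain $F_D$, delete, as in cleaning, all edges whose direction is constant on $\mathcal B_D$. Call $D$ *essential* if no generic vertex loses an edge.
- **Vertical.** There is a label $D(v,S,r)=D(v,S',h_v-1-r)$ whenever $v$ is generic, $2\le|S|\le d_v-2$, and $\ell_{v,S}$ takes both values $r$ and $r+1$. Here $\nu_D=\binom{\ell_{v,S}-r}{2}$, and $F_D$ is the splitting of $v$ along $(S,r)$. Call $D$ *essential* if each of $v',v''$ is generic or trivalent.

Call $D$ *planar* if it is horizontal or if $S$ is a cyclic interval.

**Proposition 3.** *The complement $X\setminus U_F$ is a union of prime divisors, one for each label $D$.*

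(a) *For $I\in\mathcal B_F$, the divisor of $\pi^*p_I$ is $\sum_D\nu_D(I)\,D$.*

(b) *If $D$ is planar, then $\pi(D)=V_{F_D}$. For other $D$ this holds up to signs of coordinates. The map $D\to\pi(D)$ is birational if $D$ is essential, and has positive-dimensional fibres otherwise.*

(c) *The form $\Omega_F$ has a simple pole along each planar $D$ and no pole along the others. If $D$ is planar and essential, the residue is $\pm\Omega_{F_D}$.*

*Proof.* Take a small polydisc in $\overline M_F$ in which the boundary components $\delta_{v_j,S_j}$ are $\{z_j=0\}$, for $j=1,\dots,s$. By (2),
$$s_I=(\text{monomial in }I)\cdot z^{a(I)}\,u_I,\qquad a_j(I)=\binom{\ell_j(e_I)}2 .$$
Here the $u_I$ are units, and the parameters of the monomial are Laurent monomials in $z$. Absorb the monomial into $t$, and divide the $I$-th projective coordinate by $u_I$. Then $U_F$ becomes $\{(z,[t^Iz^{a(I)}])\}$, times the remaining disc factors.

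So, locally and up to a smooth factor, $X$ is the normal toric variety of the polyhedron
$$Q=\operatorname{conv}\{(e_I,a(I))\}+\big(0\times\mathbb R_{\ge0}^s\big).$$
Let $\phi(u)=\max_{r\in\mathbb Z}\big(ru-\binom{r+1}2\big)$, the piecewise linear interpolation of $\binom u2$. Then
$$Q=\{(\xi,a):\ \xi\in P_F,\ a_j\ge\phi(\ell_j(\xi))\text{ for all }j\}.$$
The inclusion $\subset$ holds by convexity. The inclusion $\supset$ follows from Lemma 2, because $\phi$ is affine between consecutive integers.

Thus the facets of $Q$ come from the facets of $P_F$ and from the inequalities $a_j-r\ell_j+\binom{r+1}2\ge0$. At $(e_I,a(I))$ these primitive inequalities take the values $\nu_D(I)$.

Globally, a horizontal divisor has a dense open subset equal to a torus orbit times $M_D$, where $M_D=M_F$. The orbit is $T_{F_D}$, because the character lattice of $T_{F_D}$ is saturated by Lemma 1. For a vertical divisor, let $M_D$ be the open part of $\delta_{v,S}$. Formula (2) gives a chart $(t,\varepsilon,y)$ of $X$, with $t\in T_F=T_{F_D}$, in which $D=\{\varepsilon=0\}$. In both cases $D$ is irreducible and birational to $T_{F_D}\times M_D$. This proves the first assertion and (a).

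By (1) in the horizontal case and (3) in the vertical case, $\pi|_D$ is given by formula (5) for $F_D$, with signs only if $D$ is not planar. By Lemma 1 it is therefore an isomorphism on the torus fibres, lying over the forgetful map $M_D\to M_{F_D}$. That map is an isomorphism if $D$ is essential and has positive-dimensional fibres otherwise. This proves (b).

Multiplying $t$ by a function of $x$ does not change $\Omega_F$. For vertical $D$, (c) now follows from the facts about $\mathrm{PT}$. For horizontal $D$, it is the usual residue of $\omega_{T_F}$ along a toric divisor. ∎

## 5. Regularity in codimension one, and uniqueness of forms

**Proposition 4.** *The prime divisors of $V_F$ outside $U_F$ are the $\pi(D)$ with $D$ essential. The map $\pi$ is an isomorphism over their generic points. In particular, $V_F$ is regular in codimension one.*

*Proof.* First, each $\nu_D$ takes the value $1$. This is clear for horizontal $D$. For vertical $D$, the values of $\ell_{v,S}$ form an interval of integers of length $\min(h_v,d_v-h_v,|S|,|S'|)\ge2$. So $r-1$ or $r+2$ occurs.

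Second, $\mathcal B_D$ determines $D$. For horizontal $D$, its convex hull is the corresponding facet. For vertical $D$, Lemma 2 shows that the hull is the full-dimensional proper subset $P_F\cap\{r\le\ell_{v,S}\le r+1\}$. Any facet of this set that meets the relative interior of $P_F$ determines the bipartition of boundary vertices given by $S|S'$. The two parts span subtrees whose only common vertex is $v$. So we recover $v$, then $\{S,S'\}$, and then $r$.

Let $Z$ be a prime divisor of $V_F$ outside $U_F$, with generic point $\zeta$. For dimension reasons, $\pi^{-1}(\zeta)$ consists of generic points of divisors $D$ that dominate $Z$. These are essential and satisfy $\mathcal B_D=\operatorname{supp}\zeta$. So there is exactly one.

Hence $\pi$ is finite over a neighbourhood of $\zeta$, and $\mathcal O_{X,D}$ is a finite $\mathcal O_{V_F,Z}$-module. The residue fields agree by Proposition 3(b). Choose $I,I'$ with $\nu_D(I)=1$ and $\nu_D(I')=0$. Then $p_I/p_{I'}\in\mathcal O_{V_F,Z}$ generates the maximal ideal of $\mathcal O_{X,D}$. By Nakayama's lemma the two local rings are equal. ∎

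**Proposition 5.** *If $\dim V_F>0$, then a rational top form $\omega$ with no pole along any prime divisor of $V_F$ is zero.*

*Proof.* Suppose first that $F$ has no generic vertex. Then $X$ is a projective toric variety and every $D$ is essential. Write $\omega=f\,\omega_{T_F}$, with $f$ a Laurent polynomial. Each exponent of $f$ pairs positively with all inner facet normals of $P_F$. These normals satisfy a positive linear relation, so $f=0$.

Now let $v$ be a generic vertex. Replacing every $h_u$ by $d_u-h_u$ gives an isomorphic variety, via $p_I\mapsto p_{[n]\setminus I}$ and (1). So we may assume that $h_v\le d_v-3$ or $d_v=4$. Then $D(v,S,0)$ is essential for every pair $S=\{e,e'\}$.

Put $G=\mathrm{Gr}(2,d_v)$ and $N=\prod_{u\ne v}V^\circ(h_u,E_u)$. Taking $p^v_J=\Delta_J$ in (5) defines a dominant rational map $\Psi:G\times N\dashrightarrow V_F$. Off the divisors $\langle ee'\rangle=0$, it maps into the smooth variety $U_F$. By (2) with $r=0$, it maps the divisor $\langle ee'\rangle=0$ dominantly to $\pi(D(v,\{e,e'\},0))$, along which $V_F$ is generically smooth.

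So $\Psi^*\omega$ has no poles and is regular on the smooth variety $G\times N$. Since $G$ has no nonzero regular forms of positive degree, $\Psi^*\omega$ is pulled back from $N$. Its contraction with any vector tangent to $G$ is therefore zero.

At a general point, $\Psi$ is a submersion and $d\Psi$ is nonzero on the tangent space of $G$. A nonzero top form has nonzero contraction with every nonzero vector. Hence $\omega=0$. ∎

## 6. Nonnegative points

In this section we allow $0\le k\le n$.

**Lemma 6.** *For every planar forest $F$ of type $(k,n)$, the set $U_F^+$ lies in the analytic closure of $V^+(k,[n])$.*

*Proof.* Two components that border a common region of the disc can be joined through a new vertex of degree $2$ and helicity $2$. The new edges have constant direction, so $U_F^+$ is unchanged. We may therefore assume that $F$ is a tree.

Take an internal edge. Positive configurations at its two ends can be put in the form used in (3), with the $y_e$ increasing on $S$, and positive and increasing on $S'$. The configuration in (2) is then positive for small $\varepsilon>0$. So $U_F^+$ lies in the closure of $U^+_{F'}$, where $F'$ is obtained by contracting the edge. Repeat until the star is reached. ∎

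**Lemma 7.** *Let $p\in V(k,[n])$, and let $[n]=A\sqcup B$ with $A,B$ nonempty cyclic intervals.*

(a) *If $|I\cap A|=r$ on $\operatorname{supp}p$, then $p_I=p'_{I\cap A}\,p''_{I\cap B}$ for some $p'\in V(r,A)$ and $p''\in V(k-r,B)$.*

(b) *If $|I\cap A|\in\{r,r+1\}$ on $\operatorname{supp}p$, then there are $p'\in V(r+1,A\cup*)$ and $p''\in V(k-r,*\cup B)$ with*
$$p_I=p'_{(I\cap A)\cup*}\,p''_{I\cap B}\ \ (|I\cap A|=r),\qquad p_I=p'_{I\cap A}\,p''_{*\cup(I\cap B)}\ \ (|I\cap A|=r+1).$$

*If $p$ is nonnegative, then $p'$ and $p''$ can be chosen nonnegative.*

*Proof.* Let $\rho$ be the largest or smallest value of $|I\cap A|$ on $\operatorname{supp}p$. Represent $p$ by a block triangular matrix. This shows that the matrix $(p_{J\cup J'})$, with $J\subset A$, $|J|=\rho$ and $J'\subset B$, has rank one.

This proves (a), with $p'$ and $p''$ minors of $p$. If only one value occurs in (b), apply (a) and adjoin $*$ as a loop to one factor and as a coloop to the other.

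Suppose both values occur. By basis exchange there are $K\cup a$ and $K\cup b$ in $\operatorname{supp}p$, with $a\in A$ and $b\in B$. Take the minors
$$p'=(p_{J\cup(K\cap B)})_{J\subset A\cup b},\qquad p''=(p_{J\cup(K\cap A)})_{J\subset a\cup B},$$
and rename $b$ and $a$, respectively, as $*$. The two rank-one conditions give the required formulas up to the constant factors $p_{K\cup b}$ and $p_{K\cup a}$. Multiplying $p'$ by a monomial removes these factors. ∎

We use two results of Ardila, Rincón and Williams [ARW, §§5, 7] on *positroids*, the matroids of nonnegative points of Grassmannians.

- The connected components of a positroid form a noncrossing partition.
- A positroid polytope is cut out by bounds on sums of coordinates over cyclic intervals.

**Lemma 8.** *Every nonnegative point $p\in V(k,[n])$ lies in $U_F^+$ for some planar forest $F$.*

*Proof.* We use induction on $n$. If the matroid of $p$ is disconnected, one of its components is a cyclic interval. Apply Lemma 7(a) and take the union of the two resulting forests.

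Assume that the matroid is connected, so that its polytope has dimension $n-1$. If $p$ has full support, apply Lemma 1 to the star.

Otherwise $p=\pi(x)$ for a boundary point $x$ of the model $X$ of the star. By Proposition 3(a), $\operatorname{supp}p=\bigcap_{D\ni x}\mathcal B_D$. For dimension reasons all these $D$ are vertical, say with data $(S_j,r_j)$. The $S_j$ are compatible. By Lemma 2, the polytope of $p$ is the part of the hypersimplex where
$$r_j\le\sum_{i\in S_j}\xi_i\le r_j+1\quad\text{for all }j.$$
It is a proper subset of the hypersimplex, so one of these inequalities defines a facet. The corresponding $S_j$ must be a cyclic interval.

Apply Lemma 7(b) with $A=S_j$. Both factors have fewer than $n$ elements. Glue their forests along $*$. ∎

**Proposition 9.** *For every clean planar forest $F$ of type $(k,n)$,*
$$V_F=\{p\in V(k,[n]):\operatorname{supp}p\subset\mathcal B_F\},\qquad V_F^{\ge0}=V_F\cap\mathrm{Gr}(k,n)_{\ge0}.$$
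*In particular, $\mathcal B_F$ is a positroid.*

*Proof.* Both inclusions $\subset$ follow from Lemma 6, because $U_F^+$ is Zariski dense in $V_F$.

Conversely, let $p\in V(k,[n])$ have support in $\mathcal B_F$. Use Lemma 7(a) to separate the components of $F$, and Lemma 7(b) to cut its internal edges one at a time. At each step, every set in the support of a factor comes from a set in the previous support. So it is the source set of a perfect orientation of the corresponding subforest, and the process can continue. It ends with an expression (5) for $p$ in which $p^v\in V(h_v,E_v)$.

Approximating each $p^v$ by points of $V^\circ(h_v,E_v)$ shows that $p\in V_F$. If $p$ is nonnegative, so are the $p^v$. By Lemmas 6 and 8 they are then limits of points of $V^+(h_v,E_v)$. Hence $p\in V_F^{\ge0}$. ∎

**Lemma 10.** *For every planar $D$ there is a planar essential $D'$ with $\mathcal B_D\subset\mathcal B_{D'}$.*

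*Proof.* Let $D=D(v,S,r)$ be inessential. After exchanging $S$ and $S'$ if necessary, we have $|S|\ge3$ and $r\in\{0,|S|-1\}$. Let $S_0\subset S$ be a pair of consecutive edges.

- If $r=0$, then $|I_v\cap S|\le1$ on $\mathcal B_D$, and $h_v\le|S'|\le d_v-3$. Take $D'=D(v,S_0,0)$.
- If $r=|S|-1$, then $|S\setminus I_v|\le1$ on $\mathcal B_D$, and $h_v\ge|S|\ge3$. Take $D'=D(v,S_0,1)$.

Now let $D$ be horizontal and inessential. Some edge $e$ at a generic vertex $v$ has constant direction on $\mathcal B_D$. Let $S_0$ be a consecutive pair containing $e$. Then $\mathcal B_D$ lies in $\mathcal B_{D(v,S_0,0)}$ or in $\mathcal B_{D(v,S_0,1)}$. This reduces the claim to the vertical case. ∎

## 7. Proof of Theorem A

Let $F$ be clean and planar, and orient $U_F^+$ by $\Omega_F$. We show by induction on dimension that $(V_F,V_F^{\ge0})$ is a positive geometry with canonical form $\Omega_F$. In dimension zero there is nothing to prove.

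**The boundary.** We claim that
$$V_F^{\ge0}\setminus U_F^+=\bigcup_{D\text{ planar, essential}}V_{F_D}^{\ge0}.\tag{6}$$
The inclusion $\supset$ follows from Proposition 9.

Let $p$ lie in the left side. By compactness, $p=\pi(x)$ for a point $x\in X$ over the closure of $M_F^+$. By Lemma 1, $p\notin U_F$. So $x$ lies on some $D$, which must be planar, and $\operatorname{supp}p\subset\mathcal B_D$. Lemma 10 and Proposition 9 place $p$ in the right side. This proves (6).

Let $D$ be planar and essential, and let $p$ be a general point of $U_{F_D}^+$. By Proposition 4, $V_F$ is smooth at $p$, and $y=p_I/p_{I'}$ is a local equation of $V_{F_D}$, where $\nu_D(I)=1$ and $\nu_D(I')=0$. For each $I''\in\mathcal B_F$, the ratio $p_{I''}/p_{I'}$ is a unit times a power of $y$. These units are positive, since $p$ is a limit of points of $U_F^+$. Thus
$$V_F^{\ge0}=\{y\ge0\}\quad\text{near }p.\tag{7}$$

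Such points $p$ are dense in the set (6), and they are not interior points of $V_F^{\ge0}$. So the interior of $V_F^{\ge0}$ in $V_F(\mathbb R)$ is exactly $U_F^+$. By (6), Proposition 9 and induction, the boundary components are the pairs $(V_{F_D},V_{F_D}^{\ge0})$ with $D$ planar and essential.

**The form.** By Propositions 3(c) and 4, $\Omega_F$ has simple poles along exactly these divisors, with residues $\pm\Omega_{F_D}$. By (7), each residue is positive for the boundary orientation. By induction it is therefore the canonical form of that boundary component. Two forms with these poles and residues differ by a form without poles, so Proposition 5 gives uniqueness. This completes the induction.

**The faces.** Suppose that $F'$ is clean and planar with $\mathcal B_{F'}\subsetneq\mathcal B_F$. By Proposition 9, $U_{F'}^+$ lies in the set (6). So $\mathcal B_{F'}\subset\mathcal B_{F_D}$ for a planar essential $D$, and $\dim V_{F_D}=\dim V_F-1$. Iterating from the star shows that every $V_{F'}$ is a face. The same observation shows that the poset is graded by dimension.

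Together with Proposition 9, this proves parts (2) and (3). Part (4) follows from Lemma 1 and Proposition 4.

**The pushforward.** Let $T=(\mathbb C^*)^n/\mathbb C^*$. Lemma 1 identifies both $V^\circ(2,[n])$ and $V^\circ(k,[n])$ with $T\times M_{0,n}$. We have shown that both canonical forms equal $\omega_T\wedge\mathrm{PT}$. In these coordinates $\theta(t,x)=(t^{k-1},x)$. This map has degree $(k-1)^{n-1}$, and pullback multiplies $\omega_T$ by the same number. So it pushes $\omega_T\wedge\mathrm{PT}$ forward to itself. This proves part (1). ∎

**Example.** For $k=4$ and $n\ge7$, the planar essential divisors of the star are of two kinds. Either two consecutive points collide, or the twisted cubic breaks into a line and a conic that meet. In the second case the line carries a cyclic interval of at least two points, and the conic carries the remaining points, at least four. This confirms the conjecture on the boundaries of $V(4,n)$ in [SV, §11].

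## 8. Proof of Theorem B

Write $z_{ij}=z_i-z_j$ and $I_0=[k]$. The coordinate ring $R_{k,n-k}$ of the chart $p_{I_0}\ne0$ of $V(k,n)$ is generated by the functions $M_{ij}=\pm p_{(I_0\setminus i)\cup j}/p_{I_0}$, for $i\le k<j$. Taking $\lambda_i=(1,z_i)$ gives
$$M_{ij}=\frac{a_ib_j}{z_{ji}},\qquad a_i^{-1}=t_i\prod_{l\in I_0\setminus i}z_{il},\qquad b_j=t_j\prod_{l\in I_0}z_{jl}.\tag{8}$$
The $a_i,b_j,z_l$ are algebraically independent, so $R_{k,n-k}$ is graded by the degrees in each $a_i$ and $b_j$. We construct an element of the normalization of $R_{6,6}$ that does not lie in $R_{6,6}$.

### 8.1. A Lie polynomial

Let $\mathbb A$ be the complex Albert algebra of Hermitian $3\times3$ octonion matrices, with Jordan product $a\cdot b$ and triple product
$$\{a,b,c\}=2\big((a\cdot b)\cdot c+(c\cdot b)\cdot a-(a\cdot c)\cdot b\big).$$
Put $Q_ab=\frac12\{a,b,a\}$. We use two classical results.

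- *The Tits–Kantor–Koecher construction* (see [J]). The simple Lie algebra $\mathfrak g=\mathfrak e_7$ has a grading $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ with $\mathfrak g_{\pm1}\cong\mathbb A$ and $[[a^\pm,b^\mp],c^\pm]=\{a,b,c\}^\pm$.
- *Glennie's theorem* ([G]; in this form, [M, Appendix B]). With $s=2\,x\cdot y$, the expression $\{Q_xQ_yu,u,s\}-Q_xQ_yQ_us$ is not symmetric in $x$ and $y$ on $\mathbb A$.

For an explicit instance of the second result, take $x=E_{11}-E_{33}$ and $u=E_{12}+E_{21}+E_{23}+E_{32}$. Let $y$ have zero diagonal and entries $y_{12}=\alpha$, $y_{23}=\beta$, $y_{13}=\gamma$, where these are standard imaginary units with $(\alpha\beta)\gamma=-\alpha(\beta\gamma)$. The expression has $(1,3)$ entry $-4(\alpha\beta)\gamma$, and it vanishes when $x$ and $y$ are exchanged.

Call the letters $Y_1,\dots,Y_6$ positive and $Y_7,\dots,Y_{11}$ negative. A word is *alternating* if adjacent letters always have opposite signs. The next lemma uses a degree 11 triple-system form of Glennie's identity; such identities go back to Loos and McCrimmon [LM].

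**Lemma 11.** *There is a multilinear Lie polynomial $\Lambda(Y_1,\dots,Y_{11})$ with two properties:*

- *its associative expansion contains no alternating word;*
- *$\Lambda(X_1,\dots,X_{11})\ne0$ for some $X_1,\dots,X_6\in\mathfrak g_1$ and $X_7,\dots,X_{11}\in\mathfrak g_{-1}$.*

*Proof.* Take positive letters $x,y$ and negative letters $u,w$. Read $\{a,b,c\}$ as $[[a,b],c]$, and define the Lie polynomial
$$H(x,y)=\{Q_xQ_wQ_yu,\ u,\ \{x,w,y\}\}-Q_xQ_wQ_yQ_u\{x,w,y\}.$$
Work modulo the ideal spanned by the nonalternating words. There each triple product above equals $abc+cba$. With $q=xwy$ and $\bar q=ywx$, we get
$$H(x,y)\equiv qu\bar qu(q+\bar q)+(q+\bar q)uqu\bar q-qu(q+\bar q)u\bar q=qu\bar quq+\bar ququ\bar q .$$
This is symmetric in $x$ and $y$. So $H(x,y)-H(y,x)$ contains no alternating word.

Its degrees in $x,y,w,u$ are $3,3,3,2$. By Glennie's theorem it does not vanish identically on $\mathfrak g$: take $w$ to be the unit of $\mathbb A$. Let $\Lambda$ be its full polarization. ∎

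Fix such $X_1,\dots,X_{11}$, and identify elements of $\mathfrak g$ with their adjoint operators. The Killing form pairs $\mathfrak g_1$ perfectly with $\mathfrak g_{-1}$. So we can choose $X_{12}\in\mathfrak g_{-1}$ with
$$\operatorname{tr}\big(\Lambda(X_1,\dots,X_{11})\,X_{12}\big)\ne0.\tag{9}$$

### 8.2. A function in the normalization

For $N\ge2$ and homogeneous elements $X_i\in\mathfrak g_{c_i}$, define
$$g(X_1,\dots,X_N)=\sum_{\sigma}\frac{\operatorname{tr}(X_{\sigma_1}\cdots X_{\sigma_N})}{z_{\sigma_1\sigma_2}z_{\sigma_2\sigma_3}\cdots z_{\sigma_N\sigma_1}},$$
where $\sigma$ runs over the $(N-1)!$ cyclic orders. This is the single-trace current correlator familiar from conformal field theory.

**Lemma 12.** *Let $\emptyset\ne S\subsetneq[N]$, and substitute $z_i=\varepsilon y_i$ for $i\in S$. Then*
$$\operatorname{ord}_\varepsilon g\ge\Big|\sum_{i\in S}c_i\Big|-|S|.$$

*Proof.* We use induction on $|S|$. The case $|S|=1$ is clear. Otherwise $N\ge3$. Pick $i\in S$.

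Inserting $i$ between consecutive elements $j,l$ of a cyclic order multiplies the rational factor by
$$\frac{z_{jl}}{z_{ji}z_{il}}=\frac1{z_{il}}-\frac1{z_{ij}}.$$
Hence $g=\sum_{j\ne i}g_j/z_{ij}$, where $g_j$ is the correlator with $i$ omitted and $X_j$ replaced by $[X_i,X_j]$.

Put $c=\sum_{l\in S}c_l$. A term with $j\in S$ has order at least $-1+|c|-(|S|-1)$. A term with $j\notin S$ has order at least $|c-c_i|-(|S|-1)$. Both bounds are at least $|c|-|S|$, since $|c_i|\le1$. ∎

Take $N=12$ and the elements fixed in (9), and put
$$f=g\cdot\prod_{i=1}^6a_i^2\prod_{j=7}^{12}b_j^2 .$$
Divide $f$ by the product of the $M_{ij}$ along a Hamiltonian cycle of $K_{6,6}$. The quotient is a $\mathrm{PGL}_2$-invariant function of $z$, regular on $M_{0,12}$. So $f$ is a regular function on $V^\circ(6,[12])$.

By Proposition 4, every other prime divisor of the chart is $\pi(D)$ for a vertical $D$. Its data $(S,r)$ satisfy $s:=|S\cap I_0|\in\{r,r+1\}$. By (2), $\operatorname{ord}_D$ is computed by substituting $z_i=\varepsilon y_i$ and $t_i=\varepsilon^{-r}\tau_i$ for $i\in S$.

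By (8), the $a_i$ with $i\in S$ have order $r+1-s$, the $b_j$ with $j\in S$ have order $s-r$, and the others have order zero. Put $s'=|S|-s$. Then $\prod a_i^2\prod b_j^2$ has order $2s$ or $2s'$. By Lemma 12, $g$ has order at least
$$|s-s'|-(s+s')=-2\min(s,s').$$
So $f$ has no poles in codimension one, and it lies in the normalization of $R_{6,6}$.

### 8.3. The function is not in $R_{6,6}$

Suppose that $f\in R_{6,6}$. By the grading,
$$g=\sum_\Gamma c_\Gamma\,g_\Gamma,\qquad g_\Gamma=\prod_{ij\in\Gamma}z_{ij}^{-1},\qquad c_\Gamma\in\mathbb C,$$
where $\Gamma$ runs over the $2$-regular bipartite multigraphs on $\{1,\dots,6\}\sqcup\{7,\dots,12\}$.

Multiply by the square of the twelfth variable and let that variable tend to infinity. This gives an identity $G=\sum_\Gamma c_\Gamma G_\Gamma$ in the ring $\mathcal A=\mathbb C[z_{ij}^{\pm1}:1\le i<j\le11]$. Here
$$G=-\sum_{\sigma\in S_{11}}\mathrm{pt}(\sigma)\operatorname{tr}(X_{\sigma_1}\cdots X_{\sigma_{11}}X_{12}),\qquad \mathrm{pt}(\sigma)=\frac1{z_{\sigma_1\sigma_2}\cdots z_{\sigma_{10}\sigma_{11}}}.$$
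We construct a linear functional that kills every $G_\Gamma$ but not $G$.

Consider the sum $\sum_\sigma\mathrm{pt}(\sigma)\,Y_{\sigma_1}\cdots Y_{\sigma_{11}}$. Its residue in $z_i$ at $z_i=z_j$ is the analogous sum with $i$ omitted and $Y_j$ replaced by $[Y_i,Y_j]$. So every multilinear Lie monomial is obtained from this sum by ten successive residues. Hence there is a linear combination $\rho:\mathcal A\to\mathbb C$ of tenfold residues such that $\rho(\mathrm{pt}(\sigma))$ is the coefficient of $Y_{\sigma_1}\cdots Y_{\sigma_{11}}$ in $\Lambda$. By (9), $\rho(G)\ne0$.

If $\Gamma$ is connected, it is a Hamiltonian cycle. Then $G_\Gamma=\pm\mathrm{pt}(\sigma)$ for an alternating word $\sigma$, so $\rho(G_\Gamma)=0$ by Lemma 11.

If $\Gamma$ is disconnected, let $K$ be a component not containing $12$. Pick $i\in K$ and $j\in[11]\setminus K$. Since $G_\Gamma$ is invariant under simultaneous translation of the variables in $K$,
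$$G_\Gamma=\sum_{l\in K}\partial_{z_l}\big(z_{ij}G_\Gamma\big).$$
A residue kills derivatives in the variable it eliminates, and commutes with derivatives in the other variables. After ten residues an element of $\mathcal A$ becomes a constant. So $\rho$ kills all partial derivatives, and again $\rho(G_\Gamma)=0$.

This contradicts $\rho(G)\ne0$. Therefore $f\notin R_{6,6}$.

Finally, let $k\ge6$ and $n-k\ge6$. By (8), $R_{6,6}$ is the part of $R_{k,n-k}$ of degree zero in all but six of the $a_i$ and all but six of the $b_j$. The function $f$ lies in the fraction field of $R_{k,n-k}$ and is integral over this ring. If it belonged to $R_{k,n-k}$, the grading would place it in $R_{6,6}$. So $V(k,n)$ is not normal.

By Proposition 4, $V(k,n)$ is regular in codimension one. Serre's criterion then shows that it fails condition $S_2$, so it is not Cohen–Macaulay. ∎
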